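\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title{Polynomial injections on all number fields of bounded degree}
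\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $D \ge 38$, the Bombieri--Lang conjecture implies that the least degree
of a polynomial $f(x,y) \in \Q[x,y]$ that is injective on $K \times K$
for every number field $K$ of degree at most $D$
is the least odd integer $\ge D+4$,
and that almost all integer polynomials of this degree have that property.
The lower bound is unconditional and holds for every $D \ge 1$.
The same results hold over any number field.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:introduction}

A question of Harvey Friedman asks for a polynomial that is injective
on $\Q \times \Q$, and Don Zagier proposed $x^7+3y^7$ as a candidate
(see \cite[Remarque~10]{Cor}).
Poonen \cite{Poo} deduced from the Bombieri--Lang conjecture for surfaces
that every number field $k$ admits a polynomial injection $k \times k \to k$.
His polynomial is tailored to $k$, and its degree is large.
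One would like to know whether a single polynomial can serve infinitely many
fields, and how small its degree can be.

We show that one polynomial serves all fields of degree at most $D$,
and for $D \ge 38$ we find the least possible degree exactly.
By the \defi{Bombieri--Lang conjecture} we mean the statement that
on a positive-dimensional variety of general type over a number field,
the rational points are not Zariski dense.

\begin{theorem}
\label{T:main}
Let $k$ be a number field, let $D \ge 1$ be an integer,
and let $d_D$ be the least odd integer $\ge D+4$.
Call $f \in k[x,y]$ \defi{$D$-injective} if it induces an injection
$K \times K \to K$ for every field extension $K/k$ of degree at most $D$.
\begin{enumerate}
\item[(i)] Every $D$-injective polynomial has degree at least $d_D$.
\item[(ii)] Assume the Bombieri--Lang conjecture.
For each $d \ge \max(d_D,42)$, there is a $D$-injective
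$f \in \Z[x,y]$ of degree $d$.
In fact, among the polynomials in $\Z[x,y]$ of degree $d$ with coefficients
in $[-T,T]$, the proportion that are not $D$-injective is $O_{k,d}(T^{-1/6})$.
\end{enumerate}
In particular, if the conjecture holds and $D \ge 38$,
then the least degree of a $D$-injective polynomial is $d_D$.
\end{theorem}

\begin{remark}
Unlike \cite{Poo}, we use the conjecture in all dimensions.
Two proofs of it were announced in December 2026,
one by Alp\"oge and a collaborator,
and one in \cite[Theorem~C]{OAI}; see \cite[\S2]{Des} for the statement
of the latter.
Either would make both Poonen's theorem and Theorem~\ref{T:main} unconditional.
We have not verified these proofs, so we keep the conjecture as a hypothesis.
It is used only in Lemma~\ref{L:uniform}.
\end{remark}

\begin{remark}
Cornelissen \cite{Cor} observed that the four-term $abc$-conjecture
makes $x^n+3y^n$ injective on $\Q \times \Q$ for large odd $n$.
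Pasten \cite{Pas} unconditionally constructed injective functions
on the rational points of open subsets of squares of elliptic curves.
Bresciani \cite{Bre} showed that the Bombieri--Lang conjecture for surfaces
rules out polynomial bijections $k \times k \to k$.
These results treat one field at a time, and do not address the least degree.
\end{remark}

\begin{remark}
One would like the answer $d_D$ for every $D$, and we fall short of this.
For $D \le 37$ the theorem only places the least degree between $d_D$ and $42$.
For $D=1$, part~(i) says that no polynomial of degree at most $4$
is injective on $k \times k$, but we do not know whether a quintic can be.
Also, the proof of (ii) does not exhibit a particular polynomial,
so it says nothing about $x^7+3y^7$.
\end{remark}

\begin{remark}
The number $d_D$ comes from tangent lines.
If $w$ is tangent at $P$ to a level curve of $f$,
then $f(P+sw)-f(P-sw)$ is an odd polynomial in $s$ that is divisible by $s^3$,
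and $f$ fails to be injective over the field generated by any nonzero root.
The content of (ii) is that for most $f$ nothing produces a field of
smaller degree.
\end{remark}

\begin{remark}
The proof applies without change to any finitely generated field $k$
of characteristic~$0$, provided that the conjecture is assumed
over the finite extensions of $k$.
Injections in more variables are obtained by composition,
as in $f(f(x,y),z)$.
\end{remark}

\begin{remark}
Several ideas in the proof of (ii) are borrowed.
The bounds for canonical classes adapt the variational method of
Clemens, Ein, and Voisin \cite{Cle,Ein,Voi}.
Traces of differential forms go back to Mumford \cite{Mum};
they are used to force points of a hypersurface onto a line in \cite{BDELU},
and, for Galois orbits on the universal hypersurface, in \cite{HKM}.
Debarre and Klassen \cite{DK} showed that lines account for the points
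of low degree on a smooth plane curve of large degree, up to finitely many.
Uniformity is extracted from the Bombieri--Lang conjecture
by means of fibered powers, as in \cite{CHM,AV,Pac,Abr}.
\end{remark}

\section{Proof of theorem}

A \defi{collision} of $f$ is a point $(P,Q) \in \Aff^2 \times \Aff^2 = \Aff^4$
outside the diagonal $\Delta$ such that $f(P)=f(Q)$.
Its \defi{degree} over a field is the degree of the extension
generated by its coordinates.
Thus $f$ is $D$-injective if and only if it has no collision
of degree at most $D$ over $k$.
Given $f$ and $P$, write $f(P+u)=\sum_i \varphi_i(u)$
with $\varphi_i$ homogeneous of degree $i$.
We write $\varphi_i$ also for the associated symmetric multilinear form.

Part (i) is proved in Section~\ref{S:lower}.
For (ii), we study a generic one-parameter family of polynomials
over a function field having no subfield of general type that contains
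the parameter.
We show that a line always carries many collisions (Section~\ref{S:lines}),
and that the conjugates of a collision of low degree would be all the collisions
on some line (Section~\ref{S:collinear}).
Section~\ref{S:specialization} returns to $k$.

\subsection{Constructing collisions}
\label{S:lower}

Let $f \in k[x,y]$ have degree $d \ge 1$.
Let $w=w(P)$ be the value of $(f_y,-f_x)$ at $P$, so that $\varphi_1(w)=0$.
If $\varphi_2(w)$ vanishes identically in $P$,
then every smooth point of a level curve is a flex.
Then $f$ is constant on the line $P+sw$ for any $P \in k^2$ with $w \ne 0$,
so $f$ has collisions over $k$.
Hence in the next two proofs we may assume that $\varphi_2(w) \ne 0$
for general $P$.
In particular, the direction of $w$ is not constant.

\begin{lemma}
\label{L:quartic}
If $d \le 4$, then $f$ has a collision over $k$.
\end{lemma}

\begin{proof}
Let $P \in k^2$ be general. For $m \in k^2$ we have
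\[
 f(P+s(m+w))-f(P+s(m-w)) = c_2(m)s^2+c_3(m)s^3+c_4(m)s^4,
\]
where $c_i(m)=\varphi_i(m+w)-\varphi_i(m-w)$.
It suffices to find $m$ for which this vanishes at some $s \in k^\times$.
If $c_3(0)=0$, take $m=0$. So assume that $c_3(0) \ne 0$.
The linear form $c_2(m)=4\varphi_2(m,w)$ is nonzero;
let $M_P$ be its kernel.
If $d \le 3$, take any $m$ with $c_2(m)c_3(m) \ne 0$.
If $d=4$, a general $m \in M_P$ works unless $c_4$ vanishes on $M_P$.
Thus we may assume that for general $P$ and all $m \in M_P$,
\begin{equation}
\label{E:quartic}
 \varphi_4(m,w,w,w)=0 \qquad\text{and}\qquad \varphi_4(m,m,m,w)=0.
\end{equation}
Here $\varphi_4$ is the leading form of $f$, so it does not depend on $P$,
and $\varphi_4(w) \ne 0$ for general $P$.

By the first equation, the direction of $w$ determines $M_P$.
The curves along which the direction of $w$ is constant
have equations $\del_u f=0$ with $u$ constant, so their tangent spaces
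are the $M_P$.
Hence the general leaf of the foliation $P \mapsto M_P$ is a line.
Two such lines can meet in $\PP^2$ only at one of the finitely many
singular points of the foliation.
So the foliation is the pencil of lines through a point $O$,
which is unique and hence $k$-rational.

Suppose that $O \in \Aff^2$, and take it as the origin.
Then $P \in M_P$, and the second equation in \eqref{E:quartic}
says that the Jacobian determinant of $f$ and $\varphi_4$ is zero.
The same then holds with $f$ replaced by its homogeneous part $g$
of any degree $i$, so $g^4/\varphi_4^i$ is constant by Euler's formula.
If $g \ne 0$ for some odd $i$, then $\varphi_4$ is a constant times
the fourth power of a linear form, and the direction of $w$ is constant,
a contradiction.
So $f(-P)=f(P)$ for all $P$.

Suppose that $O$ is at infinity, and take the $M_P$ to be vertical.
Since $w \notin M_P$, we have $f_y \ne 0$, and $\rho:=f_x/f_y$ lies in $k(x)$.
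Write $f=\sum_{i=0}^n b_i(x)y^i$ with $b_n \ne 0$.
Comparing coefficients in $f_x=\rho f_y$ gives $b_n'=0$
and $b_{n-1}'=nb_n\rho$.
So $f$ is constant on the curve $y=-b_{n-1}(x)/(nb_n)$.
\end{proof}

\begin{lemma}
\label{L:tangent}
If $d \ge 5$, and $n$ is the largest odd integer $\le d$,
then $f$ has a collision of degree at most $n-3$ over $k$.
\end{lemma}

\begin{proof}
The polynomial $f(P+sw)-f(P-sw)$ in $s$ is odd, is divisible by $s^3$,
and has degree at most $n$.
We are done if it is zero or has a nonzero root
for some $P \in k^2$ with $w \ne 0$.
So assume that, identically in $P$ and $s$,
\begin{equation}
\label{E:monomial}
 f(P+sw)-f(P-sw)=c(P)s^j
\end{equation}
for some $j$ and some nonzero polynomial $c$.
Let $g=\gcd(f_x,f_y)$. We claim that $\deg g \le 2$.

Fix a general $P$, let $N$ be the Jacobian matrix of $w$ at $P$,
and let $\alpha_\pm$ be the differential of $f$ at $P \pm sw$.
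Since $N$ has trace $0$, its square is a scalar $\nu$.
Differentiating \eqref{E:monomial} with respect to $P$ in a direction $\eta$,
and with respect to $s$, gives
\begin{align*}
 \alpha_+(\eta+sN\eta)-\alpha_-(\eta-sN\eta) &= s^j\,\del_\eta c, \\
 \alpha_+(w)+\alpha_-(w) &= jcs^{j-1}.
\end{align*}
Take $\eta=w+sNw$, and add $1-\nu s^2$ times the second equation to the first:
\[
 2\alpha_+(\eta)=s^{j-1}\bigl(jc\,(1-\nu s^2)+s\,\del_\eta c\bigr).
\]
The left side is divisible by $g(P+sw)$, which has degree $\deg g$ in $s$
and is nonzero at $s=0$.
The last factor on the right is nonzero of degree at most $2$ in $s$.
This proves the claim.

If $\deg g$ is $1$ or $2$, then $f$ is constant on a line or smooth conic
that is defined, and has infinitely many points,
over an extension of degree at most $2 \le n-3$.
If $\deg g=0$, fix a general $u \in k^2$.
By Bertini's theorem, $\del_u f$ is squarefree.
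At all but finitely many of its zeros, $w$ is a nonzero multiple of $u$.
Choose $i \in \{3,5\}$ with $i \ne j$.
By \eqref{E:monomial}, $\varphi_i(w)$ vanishes identically,
so $\del_u f$ divides $\del_u^i f$.
This is impossible, since these are nonzero of degrees $d-1$ and $d-i$.
\end{proof}

If $5 \le d<d_D$, then $n-3 \le d_D-5 \le D$.
So Lemmas \ref{L:quartic} and~\ref{L:tangent} prove Theorem~\ref{T:main}(i).

\subsection{Bounding canonical classes}
\label{S:canonical}

From now on, $d \ge \max(d_D,42)$.
Let $L$ be a finitely generated extension of $\Q$.
Let $F_0,\dots,F_6 \in L[x,y]$ be polynomials of degree $d$
whose $7\binom{d+2}{2}$ coefficients $a_{iI}$
are algebraically independent over $\Q$;
here $I$ indexes the monomials.
Let $E$ be a finitely generated transcendental extension of $L$,
let $t \in E$, and put
\[
 f=F_0+tF_1+\dots+t^6F_6.
\]
A \defi{model} of $E$ is a smooth projective integral $L$-variety $Y$
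with function field $E$.
We always choose it so that the finitely many rational maps
under discussion are morphisms.
For divisor classes on $Y$, write $A \preceq A'$ if $A'-A$ is effective.

Let $U$ be a finite-dimensional $L$-vector space.
A subspace $\Lambda \subseteq U \otimes E$ extends to a saturated subsheaf
of $U \otimes \OO_Y$, and the \defi{height} $h(\Lambda)$
is the negative of its first Chern class.
The height of a nonzero vector is that of its span.
If the Pl\"ucker coordinates of $\Lambda$ are given by sections of $\OO(A)$,
then $h(\Lambda)$ is $A$ minus their common divisor of zeros.
Every subsheaf of $U \otimes \OO_Y$ with generic fiber $\Lambda$ has
$c_1 \preceq -h(\Lambda) \preceq 0$.
By Gauss's lemma, multiplying $\Lambda$ by a nonzero vector $v$,
in a tensor product or a symmetric algebra,
adds $(\dim \Lambda)h(v)$ to its height.
Put $\xi=h((1,t))$.

Identify polynomials of degree at most $d$ over $E$ with the space $B$
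of forms of degree $d$ in $X_0,X_1,X_2$,
so that $P \in E^2$ corresponds to $(1,P) \in E^3$.
Then $B^\vee=\Sym^d E^3$, with $p^d$ acting as evaluation at $p$.
Let $\Omega=\Omega_{Y/\Q}$, and take $U=\Omega_{L/\Q}$,
so that we have an exact sequence
\[
 0 \to U \otimes \OO_Y \to \Omega \to \Omega_{Y/L} \to 0.
\]
For $\lambda \in B^\vee$, define
\[
 \tilde\lambda=\sum_{i,I} t^i\lambda(X^I)\,\dd a_{iI} \in U \otimes E.
\]
The $\dd a_{iI}$ are linearly independent over $L$.
So $\lambda \mapsto \tilde\lambda$ is injective,
and the image $\tilde J$ of a subspace $J$ has height $h(J)+6(\dim J)\xi$.
Fix $\epsilon \in U^\vee$ with $\epsilon(\dd a_{iI})=a_{iI}$ for all $i,I$.
Then $\epsilon(\tilde\lambda)=\lambda(f)$.

Let $\Pi$ be a product of projective spaces over $\Q$, of dimension $n$,
and let $z \in \Pi(E)$.
Let $\calA \subseteq \Omega$ be the image of
$(t,z)^*\Omega_{\PP^1 \times \Pi/\Q}$, and let $\calA_E$ be its generic fiber.
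If the coordinates of $\lambda$ lie in $\Q(z)$, then the Leibniz rule gives
\begin{equation}
\label{E:leibniz}
 \dd(\lambda(f)) \equiv \tilde\lambda \pmod{\calA_E}.
\end{equation}

\begin{lemma}
\label{L:canonical}
Suppose that $E$ is finite over $L(t,z)$.
Let $J \subseteq B^\vee$ be a subspace, and let $A \succeq 0$.
Suppose that $J^\perp$ is spanned by forms of height $\preceq A$,
possibly together with $f$.
For a coherent sheaf $\calB$ with $\calA \subseteq \calB \subseteq \Omega$,
put $J_\calB=\{\lambda \in J : \tilde\lambda \in \calB_E\}$.
Then:
\begin{enumerate}
\item[(i)] $\rk \calA \le n+1$ and $c_1(\calA) \succeq z^*K_\Pi-2\xi$.
\item[(ii)] $K_Y \succeq c_1(\calB)+h(\tilde J_\calB)
  -(\rk \calB-\dim J_\calB-1)(A+\xi)$.
\item[(iii)] If $J_\calA \ne 0$, then
  $K_Y \succeq z^*K_\Pi+h(J_\calA)-(n-1)A+(5-n)\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tangent bundle of $\PP^1 \times \Pi$ is globally generated.
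So the kernel of the surjection $(t,z)^*\Omega_{\PP^1 \times \Pi/\Q} \to \calA$
embeds in a trivial bundle, and has $c_1 \preceq 0$.

(ii) The map $\calB \to \Omega_{Y/L}$ is generically surjective,
and its kernel has generic fiber $\Lambda:=\calB_E \cap (U \otimes E)$.
Hence $K_Y \succeq c_1(\calB)+h(\Lambda)$
and $\dim \Lambda=\rk \calB-\dim Y \le \rk \calB-1$.

Choose $\del_{iI} \in U^\vee$ dual to the $\dd a_{iI}$.
The annihilator of $\tilde J$ is spanned by
the elements of $U^\vee$ killing all the $\dd a_{iI}$,
the functionals $t\del_{iI}-\del_{i+1,I}$ for $i<6$,
and the functionals $\sum_I g_I\del_{0I}$
with $\sum_I g_IX^I$ running through a spanning set of $J^\perp$.
If $f$ is in the spanning set, its functional may be replaced by $\epsilon$.
So the annihilator is spanned by functionals of height $\preceq A+\xi$.
We have $\Lambda \cap \tilde J=\tilde J_\calB$.
Let $c=\dim \Lambda/\tilde J_\calB$, and choose $c$ of these functionals
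that form a basis of $(\Lambda/\tilde J_\calB)^\vee$.
They embed the quotient of the corresponding saturated sheaves,
which has rank $c$, in $\OO(A+\xi)^{\oplus c}$.
Thus $h(\tilde J_\calB)-h(\Lambda) \preceq c(A+\xi)$, and (ii) follows.

(iii) Take $\calB=\calA$ in (ii), and use (i) and
$h(\tilde J_\calA) \succeq h(J_\calA)+6\xi$.
\end{proof}

\begin{lemma}
\label{L:pair}
Let $z=(z_0:\dots:z_4) \in \PP^4(E)$, with $E$ finite over $L(t,z)$.
Suppose that $p=(z_0,z_1,z_2)$ and $q=(z_0,z_3,z_4)$ are linearly independent,
that $f(p)=f(q)$, and that $z_0 \ne 0$ or $f(p) \ne 0$.
Then
\[
 K_Y \succeq (d-13)h(z)+\xi.
\]
\end{lemma}

\begin{proof}
Let $H=h(z)$, and let $J$ be the span of $p^d-q^d$.
By \eqref{E:leibniz}, $J_\calA=J$.
The forms of degree $d$ vanishing at $p$ and $q$ are spanned by the products
of a monomial, a form $p_iX_j-p_jX_i$, and a form $q_lX_m-q_mX_l$.
These span $J^\perp$ together with $X_0^d$ if $z_0 \ne 0$,
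and together with $f$ if $f(p) \ne 0$.
So we may take $A=2H$.

The coordinates of $p^d-q^d$ are sections of $\OO(dH)$.
Let $G$ be their common divisor of zeros.
Along any prime divisor some coordinate of $z$ is a unit,
and by symmetry we may call it $p_i$.
The identity
\[
 q_i(p_i^{d-1}p_j-q_i^{d-1}q_j)-q_j(p_i^d-q_i^d)=p_i^{d-1}(p_jq_i-p_iq_j)
\]
shows that $q \equiv (q_i/p_i)p$ modulo the local equation of $G$.
So every $2 \times 2$ minor of $(p,q)$ vanishes on $G$.
Some minor is nonzero, so $G \preceq 2H$ and $h(J) \succeq (d-2)H$.
Lemma~\ref{L:canonical}(iii) gives $K_Y \succeq -5H+(d-2)H-6H+\xi$.
\end{proof}

Note that Lemma~\ref{L:pair} allows $t \in L$, in which case $\xi=0$.

\subsection{Collisions on a line}
\label{S:lines}

In Sections \ref{S:lines} and~\ref{S:collinear} we assume:
\begin{enumerate}
\item[$(*)$] $L$ is algebraically closed in $E$, we have $t \notin L$,
and no field between $L(t)$ and $E$ has a model of general type.
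\end{enumerate}
This passes to every field between $L(t)$ and $E$.
The conclusion of Lemma~\ref{L:pair} for the field $L(t,z)$
makes its canonical class big.
So no $z \in \PP^4(E)$ satisfies the conditions on $p$ and $q$ in that lemma.
In particular, $f$ has no collision over $E$.

The next lemma says that the third-order Taylor expansion of $f$ is generic
at every $E$-point, even though the point may depend on $f$.
Let $k_0$ be the algebraic closure of $\Q$ in $E$.

\begin{lemma}
\label{L:jets}
Let $p \in \PP^2(E)$.
Dehomogenize $f$ in a standard affine chart containing $p$,
and let $\theta_0,\dots,\theta_9$ be its Taylor coefficients at $p$
of order at most $3$, with $\theta_0$ the value.
\begin{enumerate}
\item[(i)] The $\theta_i$ are algebraically independent over $\Q$.
In particular, $f(p) \ne 0$.
\item[(ii)] The field $R=k_0(\theta_1/\theta_0,\dots,\theta_9/\theta_0)$
is algebraically closed in $E$.
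\end{enumerate}
\end{lemma}

\begin{proof}
Replace $E$ by the algebraic closure of $L(t,p)$ in $E$.
Take $\Pi=\PP^2$, $z=p$, $H=h(p)$, and $J=p^{d-3}\Sym^3E^3$.
Then $J^\perp$ consists of the forms vanishing to order at least $4$ at $p$,
so we may take $A=4H$.
We have $\theta_i=\lambda_i(f)$ for a basis $\lambda_0,\dots,\lambda_9$ of $J$
whose coordinates are polynomials over $\Q$ of degree at most $d$
in the affine coordinates of $p$.

(i) Every nonzero subspace of $J$ has height $\succeq (d-3)H$.
If $J_\calA \ne 0$, then Lemma~\ref{L:canonical}(iii) gives
$K_Y \succeq (d-10)H+3\xi$, contradicting $(*)$.
So $J_\calA=0$.
By \eqref{E:leibniz}, the $\dd\theta_i$ are linearly independent,
even modulo $\calA_E$. This proves (i).

(ii) Suppose not.
The algebraic closure of $R$ in $E$ is the function field of
a smooth projective geometrically integral $k_0$-variety $V$
with a generically finite morphism $V \to \PP^9$ of degree at least $2$.
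For any such morphism $V \to \PP^m$, with $M$ the pullback of a hyperplane,
the class $K_V+mM$ is effective.
Indeed, for $m=1$ this follows from Riemann--Roch.
For $m>1$, the preimage $V'$ of a general hyperplane is smooth and
geometrically integral, and a nonzero section of $K_{V'}+(m-1)M$ lifts to $V$
because $H^1(V,K_V+(m-1)M)=0$ by Kawamata--Viehweg vanishing.

Write $\theta=(\theta_0,\dots,\theta_9)$.
Let $\calS \subseteq \Omega$ be the pullback of $\Omega_{V/\Q}$
under the dominant morphism $Y \to V$.
By the previous paragraph, $c_1(\calS) \succeq -9h(\theta)$.
The generic fiber of $\calS$ is spanned by the $\dd(\theta_i/\theta_0)$,
so it consists of the $\sum c_i\,\dd\theta_i$ with $\sum c_i\theta_i=0$.
By the proof of (i), the sum $\calB:=\calA+\calS$ is direct,
and $J_\calB=\{\lambda \in J : \lambda(f)=0\}$.
Thus
\[
 \rk \calB \le 12, \qquad \dim J_\calB=9, \qquad
 c_1(\calB) \succeq -3H-2\xi-9h(\theta).
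\]

Put $\Theta=dH+6\xi$, so that $h(\tilde J)=10\Theta-30H$.
Let $\calJ$ be the saturated sheaf extending $\tilde J$.
The map $\epsilon \colon \calJ \to \OO_Y$ has as kernel
the saturated sheaf extending $\tilde J_\calB$.
Its image agrees in codimension $1$ with $\OO(-G)$ for some $G \ge 0$,
so $h(\tilde J_\calB)=h(\tilde J)-G$.
After homogenization, the $\tilde\lambda_i$ are sections of $\calJ(\Theta)$,
and $\epsilon$ maps them to a tuple of sections of $\OO(\Theta)$
proportional to $\theta$.
Hence $0 \preceq G \preceq \Theta-h(\theta)$.
Now Lemma~\ref{L:canonical}(ii) gives
\begin{align*}
 K_Y &\succeq \bigl(-3H-2\xi-9h(\theta)\bigr)
   +\bigl(9\Theta-30H+h(\theta)\bigr)-2(4H+\xi) \\
 &= (d-41)H+2\xi+8\bigl(\Theta-h(\theta)\bigr).
\end{align*}
Since $d \ge 42$, this contradicts $(*)$.
\end{proof}

\begin{lemma}
\label{L:flag}
If $P,u \in E^2$ and $u \ne 0$, then the coefficients of $s$ and $s^{d-1}$
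in $f(P+su)$ are not both zero.
\end{lemma}

\begin{proof}
Suppose that they are.
Let $p=(1,P)$ and $q=(0,u)$.
These define a point $z$ of $\Pi=\PP^2 \times \PP^1$,
and we may assume that $E=L(t,z)$.
Let $H=h(p)+h(q)$, and let $J$ be the span of $p^{d-1}q$ and $pq^{d-1}$.
Then $f \in J^\perp$, so $J_\calA=J$ by \eqref{E:leibniz}.

Let $\ell$ be the equation of the line through $p$ and $q$.
Choose $j$ with $q_j \ne 0$, and let $\ell'=p_0X_j-p_jX_0$.
On the line, $X_0$ and $\ell'$ are coordinates vanishing at $q$ and $p$,
respectively.
Since $f(q) \ne 0$ by Lemma~\ref{L:jets},
the space $J^\perp$ is spanned by $f$, $X_0^d$,
and the monomial multiples of $\ell$ and of $(X_0\ell')^2$.
So we may take $A=2H$.

The coordinates of $p^{d-2} \wedge q^{d-2}$ are sections of $\OO((d-2)H)$.
Given a prime divisor, scale $p$ and $q$ to be primitive along it,
and choose a linear form $\mu$ over $\Q$ such that $\mu(p)$ and $\mu(q)$
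are units there.
Evaluating on $\mu^{d-3}X_i \wedge \mu^{d-3}X_j$
gives a unit times $p_iq_j-p_jq_i$.
So the common divisor of zeros of these coordinates is $\preceq H$.
Multiplying by $pq$, we get $h(J) \succeq (d-3)H+2H$.
Lemma~\ref{L:canonical}(iii) gives $K_Y \succeq (d-8)H+2\xi$,
contradicting $(*)$.
\end{proof}

\begin{lemma}
\label{L:lines}
Let $s \mapsto (P+su,Q+sv)$ be a line in $\Aff^4$,
defined over $E$ and not contained in $\Delta$.
Then $\Phi(s):=f(P+su)-f(Q+sv)$ is nonzero.
The number of its roots that correspond to points outside $\Delta$,
counted with multiplicity,
is at least $d-3$ if $d$ is odd, and at least $d-4$ if $d$ is even.
\end{lemma}

\begin{proof}
Since $f$ has no collision over $E$, we have $\Phi \ne 0$.
If the line meets $\Delta$, arrange that $P=Q$,
and let $m_0$ be the order of $\Phi$ at $0$; otherwise let $m_0=0$.
Let $m_\infty=d-\deg \Phi$.
We must show that $m_0+m_\infty \le 4$, with equality only if $d$ is even.

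\emph{Step 1: $m_0 \le 3$.}
Suppose that $m_0 \ge 4$.
Write $u=m+w$ and $v=m-w$, so that $w \ne 0$. Then
\[
 \varphi_1(w)=0, \qquad \varphi_2(m,w)=0, \qquad
 3\varphi_3(m,m,w)+\varphi_3(w,w,w)=0.
\]
Apply Lemma~\ref{L:jets} at $P$, and divide the $\varphi_i$ by $f(P)$.
The nine coefficients of $\varphi_1,\varphi_2,\varphi_3$
are then independent generators of $R$ over $k_0$.
Let $R_0$ be the subfield generated over $k_0$ by the first five.
The first two equations give $w=\alpha w'$ and $m=\beta m'$
with $\alpha,\beta \in E$ and with nonzero $w',m' \in R_0^2$ satisfying
$\varphi_1(w')=\varphi_2(m',w')=0$.
Since $\varphi_2(w') \ne 0$, the vectors $w'$ and $m'$ are independent.
The third equation gives
\[
 (\beta/\alpha)^2=-\frac{\varphi_3(w',w',w')}{3\varphi_3(m',m',w')}.
\]
The right side is a ratio of two independent linear forms over $R_0$
in the last four generators, so it is not a square in $R$.
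This contradicts Lemma~\ref{L:jets}(ii).

\emph{Step 2: coordinates at infinity.}
Suppose that $m_\infty \ge 1$.
Then the form $f$ takes the same value at $(0,u)$ and $(0,v)$,
and this value is nonzero by Lemma~\ref{L:jets}(i).
By Lemma~\ref{L:pair} and $(*)$, the vectors $u$ and $v$ are dependent.
So $v=\zeta u$ with $\zeta^d=1$.
Rescaling $s$, and interchanging $x$ and $y$ if necessary,
we may assume that $u=(1,u_1)$.
Write
\[
 f(\sigma,u_1\sigma+\eta)=\sum_i A_i(\eta)\sigma^{d-i},
 \qquad \deg A_i \le i.
\]
The ten coefficients of $A_0,\dots,A_3$ are the $\theta_i$
of Lemma~\ref{L:jets} at $(0:1:u_1)$.
From now on, $R$ denotes the field attached to this point.
Translate $\sigma$ by a linear polynomial in $\eta$,
and then $\eta$ by a constant, so that $f/A_0$ becomes
\[
 \sigma^d+B_2(\eta)\sigma^{d-2}+B_3(\eta)\sigma^{d-3}+\cdots,
 \qquad B_2=c_2\eta^2+c_0, \qquad B_3=\sum_{i=0}^3 b_i\eta^i.
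\]
The three translation parameters together with $c_0,c_2,b_0,\dots,b_3$
generate $R$ over $k_0$, so they are algebraically independent.
Let $R_1$ be the subfield generated over $k_0$ by all but the $b_i$.
Since $-c_0/c_2$ is not a square in $R$, the polynomial $B_2$ has no root in $E$.

After a shift of $s$, the line is $((s,\eta_1),(\zeta s+\gamma,\eta_2))$
in the new coordinates, with $\gamma,\eta_1,\eta_2 \in E$.
If $m_\infty \ge 2$, then $\gamma=0$.
If $m_\infty \ge 3$, then also
\begin{equation}
\label{E:conic}
 B_2(\eta_2)=\zeta^2B_2(\eta_1).
\end{equation}
If $m_\infty \ge 4$, then also
\begin{equation}
\label{E:cubic}
 \sum_{i=0}^3 b_i\psi_i=0,
 \qquad\text{where } \psi_i=\eta_2^i-\zeta^3\eta_1^i.
\end{equation}

\emph{Step 3: $m_\infty \le 3$.}
Suppose that $m_\infty \ge 4$.
Since the line is not in $\Delta$, we cannot have both $\zeta=1$
and $\eta_1=\eta_2$.
If all the $\psi_i$ vanished at $(\eta_1,\eta_2)$,
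then $\zeta^3=1$ and $\eta_1=\eta_2$, so $\zeta^2 \ne 1$,
and \eqref{E:conic} would give $B_2(\eta_1)=0$.
So they do not all vanish.

By \eqref{E:conic}, the point $(\eta_1,\eta_2)$ lies on one of
the following curves $C$ over $R_1$.
\begin{itemize}
\item If $\zeta=1$, then $C$ is the line $\eta_2=-\eta_1$.
On it, the $\psi_i$ span $\langle \eta_1,\eta_1^3 \rangle$.
\item If $\zeta=-1$, then $C$ is one of the lines $\eta_2=\pm\eta_1$.
On it, the $\psi_i$ span $\langle 1,\eta_1,\eta_1^2,\eta_1^3 \rangle$
or $\langle 1,\eta_1^2 \rangle$.
\item If $\zeta^2 \ne 1$, then $C$ is the smooth conic \eqref{E:conic}.
At the point at infinity where $\eta_2/\eta_1=-\zeta$,
the functions $\psi_2$ and $\psi_3$ have poles of orders $2$ and $3$,
and the nonzero function $\psi_1$ has at most a simple pole.
So the $\psi_i$ span a space of dimension at least $3$.
\end{itemize}
Let $C^\circ$ be the complement in $C$ of the common zeros of the $\psi_i$.
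In each case, a general linear combination of the $\psi_i$
has $\rho \ge 2$ zeros on $C^\circ$.
Equation \eqref{E:cubic} defines a rank $3$ vector bundle over $C^\circ$
inside $C^\circ \times \Aff^4$.
This is an integral $4$-fold over $R_1$, of degree $\rho$ over $\Aff^4$.
Since the $b_i$ are algebraically independent over $R_1$,
the point $(\eta_1,\eta_2,b_0,\dots,b_3)$ is its generic point.
So $[R(\eta_1,\eta_2):R]=\rho$, contradicting Lemma~\ref{L:jets}(ii).

\emph{Step 4: conclusion.}
Suppose that $m_0+m_\infty \ge 4$.
By Steps 1 and~3, both terms are positive.
So $P=Q$ and $v=\zeta u$, with $\zeta^d=1$ and $\zeta \ne 1$, and
$\Phi=\sum_i(1-\zeta^i)\varphi_i(u)s^i$.
By Lemma~\ref{L:flag}, $m_0$ and $m_\infty$ are not both at least $2$,
so $\{m_0,m_\infty\}=\{1,3\}$.
Suppose that $\zeta \ne -1$.
If $m_0=3$, then $\varphi_1(u)=\varphi_2(u)=0$,
contradicting Lemma~\ref{L:jets}(i).
If $m_\infty=3$, then \eqref{E:conic} holds with $\eta_1=\eta_2$,
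so $B_2(\eta_1)=0$, again a contradiction.
Thus $\zeta=-1$, and $d$ is even.
\end{proof}

\subsection{Collisions of low degree}
\label{S:collinear}

We will use the following theorem of Campana and P\u{a}un
\cite{CP} (see also \cite{Sch}):
if $Y$ is a smooth projective complex variety
and some tensor power of $\Omega^1_Y$ has a subsheaf with big determinant,
then $Y$ is of general type.

\begin{lemma}
\label{L:collinear}
Let $z$ be a collision of $f$ of degree $e \le d-2$ over $E$.
Then $e>d/2$, and the conjugates of $z$ lie on a line.
\end{lemma}

\begin{proof}
Let $Z \subset \Aff^4(\overline{E})$ be the set of conjugates.
Replace $E$ by the subfield generated over $L(t)$
by the coefficients of the Chow form $\prod_{z' \in Z}(T_0+\sum_i z'_iT_i)$.
This changes neither $Z$ nor $e$.
Suppose that $e \le d/2$ or that $Z$ is not collinear.

We claim that $Z$ has the following \defi{separation property}:
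for each $z' \in Z$, some polynomial of degree at most $\lfloor d/2 \rfloor-1$
vanishes on $Z-\{z'\}$ but not at $z'$.
If $e \le d/2$, use $e-1$ hyperplanes.
Suppose that $Z$ is not collinear.
A line containing more than $(e+1)/2$ points of $Z$
would share two points with each of its conjugates,
so it would be Galois-stable and contain $Z$.
Hence each line through $z'$ contains at most half of the other $e-1$ points.
List those points line by line,
and pair the $i$th with the $(i+\lfloor e/2 \rfloor)$th.
This divides them into $\lfloor e/2 \rfloor \le \lfloor d/2 \rfloor-1$ sets
of size at most $2$, each lying in a hyperplane that avoids $z'$.
This proves the claim.

Let $Y$, $Y_1$, $Y_2$ be models of $E$, $L(t,z)$, $E(z)$,
and let $r=\dim Y_1 \ge 1$.
Let $W$ be the space of polynomials $g+tg'$,
where $g$ and $g'$ are polynomials on $\Aff^4_L$ of degree at most $d-13$.
By Lemma~\ref{L:pair}, there is a nonzero $r$-form $\omega$ on $Y_1$
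such that $g\omega$ is regular for all $g \in W$.
Pull these forms back to $Y_2$, and take their traces
under the generically finite morphism $Y_2 \to Y$.
The traces are regular $r$-forms on $Y$.
Let $\calG \subseteq \Omega^r_{Y/L}$ be the subsheaf that they generate.

Extend scalars to $\overline{L}$.
The variety $Y$ remains irreducible, by $(*)$.
Choose a dense open $Y^\circ \subseteq Y$ such that:
\begin{itemize}
\item over $Y^\circ$, the morphism $Y_2 \to Y$ is finite \'etale,
the pullback of $\omega$ is nowhere zero, and $\calG$ is a subbundle;
\item $t$ is regular on $Y^\circ$, and at each $y \in Y^\circ$ the set $Z$
specializes to a set $Z_y$ of $e$ collisions of $\sum t(y)^iF_i$
having the separation property;
\item the map $y \mapsto (t(y),Z_y)$ is injective on $Y^\circ$.
\end{itemize}
For $y \in Y^\circ$ and $g \in W$ we have
\begin{equation}
\label{E:trace}
 \Tr(g\omega)(y)=\sum_{z' \in Z_y} g(t(y),z')\,\omega_{z'},
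\end{equation}
where each $\omega_{z'}$ is a nonzero element of the fiber of
$\Omega^r_{Y/L}$ at $y$.
Let $N_y \subseteq W$ be the space of $g$ for which \eqref{E:trace} is zero.
The Pl\"ucker coordinates of $y \mapsto N_y$ are sections of $\det \calG$.
If this map were generically finite, then $\det \calG$ would be big,
and the theorem of Campana and P\u{a}un would contradict $(*)$.
So $N_y$ is constant along some irreducible curve $C \subseteq Y^\circ$.

Fix $y \in C$, and let $t_0=t(y)$.
For $y' \in C$, let $g$ be a polynomial separating
one point of $Z_{y'}$ from the others.
Then $(t-t_0)g \in N_y=N_{y'}$, so $t(y')=t_0$ by \eqref{E:trace}.
Thus $t$ is constant on $C$, so $Z_{y'}$ is not.
Hence the sets $Z_{y'}$ for $y' \in C$ cover all but finitely many points
of some irreducible curve $\Gamma \subset \Aff^4$.
Let $\delta$ be its degree and $\gamma$ its geometric genus.
Apply Lemma~\ref{L:pair} to the generic point of $\Gamma$, with $t=t_0$,
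and with $L$ replaced by a finite extension
over which $\Gamma$ and $t_0$ are defined.
It gives $2\gamma-2 \ge (d-13)\delta$.
A general linear projection maps $\Gamma$ birationally
to a plane curve of degree $\delta$, so $2\gamma-2 \le \delta(\delta-3)$.
Hence $\delta \ge d-10$.

Let $j=\lceil d/2 \rceil-12$.
Then $j<\delta$, and $\binom{j+2}{2}>d>e$ since $d \ge 42$.
So some nonzero polynomial of degree at most $j$ on the plane
vanishes on the image of $Z_y$,
and its pullback $g_1$ to $\Aff^4$ is not identically zero on $\Gamma$.
Choose $y' \in C$ and $z' \in Z_{y'}$ with $g_1(z') \ne 0$,
and let $g_2$ separate $z'$ from the rest of $Z_{y'}$.
Then $g_1g_2$ has degree at most $j+\lfloor d/2 \rfloor-1=d-13$.
By \eqref{E:trace}, it lies in $N_y$ but not in $N_{y'}$, a contradiction.
\end{proof}

\begin{lemma}
\label{L:generic}
Under $(*)$, the polynomial $f$ has no collision of degree at most $D$ over $E$.
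\end{lemma}

\begin{proof}
Since $d \ge d_D$, we have $D \le d-4$ if $d$ is odd
and $D \le d-5$ if $d$ is even.
Suppose that there is a collision of degree $e \le D$.
By Lemma~\ref{L:collinear}, we have $e>d/2$,
and the conjugates span a line, which is defined over $E$.
They correspond to a factor of degree $e$
of the polynomial $\Phi$ attached to this line.
By Lemma~\ref{L:lines}, the complementary factor still has a root
corresponding to a point outside $\Delta$.
That point is a collision of degree at most $d-e<d/2$,
contradicting Lemma~\ref{L:collinear}.
\end{proof}

\subsection{Specialization}
\label{S:specialization}

We no longer assume $(*)$.
Let $S$ be the affine space over $k$ of tuples $F=(F_0,\dots,F_6)$
of polynomials of degree at most $d$.
Call $t \in k$ \defi{bad} for $F \in S(k)$
if $\sum t^iF_i$ is not $D$-injective.

We will use Abramovich's fibered power theorem \cite{Abr}:
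if $\calY \to M$ is a smooth projective family of positive-dimensional
varieties of general type over an irreducible complex variety $M$,
then for some $m \ge 1$ the fibered power $\calY^m_M$
admits a dominant rational map to a positive-dimensional variety of general type.
If the family is defined over $k$, then by specialization
the map and its target may be taken over a finite extension of $k$.

\begin{lemma}
\label{L:uniform}
Assume the Bombieri--Lang conjecture.
There exist an integer $N$ and a nonzero polynomial $G$ on $S$
such that each $F \in S(k)$ with $G(F) \ne 0$ has at most $N$ bad values of $t$.
\end{lemma}

\begin{proof}
There is a finite-type scheme $\calZ$ over $S \times \Aff^1$
such that, for every field $k' \supseteq k$,
a $k'$-point $(F,t)$ lifts to $\calZ(k')$ if and only if
$f=\sum t^iF_i$ has a collision of degree at most $D$ over $k'$.
Namely, let $\calZ$ parametrize a monic separable polynomial $\mu$
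of degree between $1$ and $D$,
together with distinct $P,Q \in (k'[s]/(\mu))^2$ satisfying $f(P)=f(Q)$.

Suppose that the lemma is false.
Enumerate the nonzero polynomials on $S$ as $G_1,G_2,\dots$.
For each $n$, choose a point of $S(k)$ at which $G_1 \cdots G_n$ is nonzero
and which has more than $n$ bad values.
These points define a point $F \in S(k^*)$,
where $k^*$ is a nonprincipal ultrapower of $k$.
By \L o\'s's theorem, the coordinates of $F$ are algebraically independent
over $k$, and $t$ takes infinitely many values on $\calZ_F(k^*)$.
So the Zariski closure of $\calZ_F(k^*)$ has an irreducible component $X$
on which $t$ is nonconstant.
Since $X(k^*)$ is dense in $X$, the variety $X$ is geometrically integral.

Descend $X$ to a subfield $L \subset k^*$
that is finitely generated over $k$ and contains the coordinates of $F$.
Let $E$ be its function field over $L$.
Then $L$ is algebraically closed in $E$, we have $t \notin L$,
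and $\sum t^iF_i$ has a collision of degree at most $D$ over $E$.
By Lemma~\ref{L:generic}, $(*)$ fails.
So $X$ dominates a smooth projective geometrically integral $L$-variety $Y$
of general type and positive dimension.
Then $Y^m(k^*)$ is dense in $(Y^m)_{k^*}$ for every $m \ge 1$.

Spread $Y$ out to a smooth projective family $\calY \to M$ of
geometrically integral varieties of general type,
where $M$ is a $k$-variety with function field $L$.
Every nonempty open subset of $\calY^m_M$ has a $k^*$-point,
and hence a $k$-point, by \L o\'s's theorem.
So $\calY^m_M$ and $M$ have dense sets of $k$-points;
in particular, they are geometrically irreducible.
For suitable $m$, Abramovich's theorem now gives
a positive-dimensional variety of general type over a number field
with a dense set of rational points, a contradiction.
\end{proof}

\begin{lemma}
\label{L:count}
Assume the Bombieri--Lang conjecture, and let $b=\binom{d+2}{2}$.
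The number of $f \in \Z[x,y]$ of degree at most $d$
with coefficients in $[-T,T]$ that are not $D$-injective is $O(T^{b-1/6})$.
\end{lemma}

\begin{proof}
Let $N$ and $G$ be as in Lemma~\ref{L:uniform}.
Fix $F_1,\dots,F_6 \in \Z[x,y]$ such that
$G_0:=G(\,\cdot\,,F_1,\dots,F_6)$ is not the zero polynomial.
To each $f$ being counted and each integer $t \in [1,T^{1/6}]$,
associate the pair $(F_0,t)$ with $F_0=f-\sum_{i=1}^6 t^iF_i$.
This pair determines $f$, the coefficients of $F_0$ are integers of size $O(T)$,
and $t$ is bad for $(F_0,\dots,F_6)$.
There are $O(NT^b)$ such pairs with $G_0(F_0) \ne 0$,
and $O(T^{b-1+1/6})$ with $G_0(F_0)=0$.
Divide by the number $\lfloor T^{1/6} \rfloor$ of values of $t$.
\end{proof}

The number of integer polynomials of degree exactly $d$
with coefficients in $[-T,T]$ is asymptotic to $(2T)^b$,
so Lemma~\ref{L:count} proves Theorem~\ref{T:main}(ii).

\end{document}
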